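# Exact smooth selection in O(N log N) operations and Lipschitz selection in O(N²)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each of $N$ points carries a convex polyhedron in $\mathbb R^D$. We compute a function whose value at each point lies in its polyhedron and whose norm is minimal up to a constant factor. For the $C^m(\mathbb R^n,\mathbb R^D)$ norm the work is $O(N\log N)$. This removes the enlargement of the targets in the algorithm of Fefferman and Guillén Pegueroles. For the Lipschitz seminorm on an arbitrary metric space the work is $O(N^2)$ for every $D$, which is optimal and solves a problem of Fefferman. We also compute nonnegative $C^m(\mathbb R^n)$ interpolants of nearly minimal norm in $O(N\log N)$ operations for $m\ge3$. All the algorithms are deterministic.

## 1. Introduction

Let $X$ have $N$ points, and let $K(x)\subset\mathbb R^D$ be convex for each $x\in X$. A *selection* is a function $F$ with $F(x)\in K(x)$ for all $x\in X$. We want to compute a selection of nearly minimal norm.

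### Previous results

**Smooth selection.** When $X\subset\mathbb R^n$ and the targets are single points, Fefferman and Klartag [FK] solved the $C^m$ problem in $O(N\log N)$ operations. For bounded polytopes, Fefferman and Guillén Pegueroles [FP] obtained work $C(\tau)N\log N$, but the targets must be enlarged by a factor $1+\tau$ and the norm bound must be supplied. They left the exact problem open, even for $n=D=1$.

**Lipschitz selection.** Fefferman asked how much work is needed on an arbitrary $N$-point metric space ([FI, §8.7], [Sh2, Problem 1.1]). For $D=2$, Shvartsman [Sh2] gave an $O(N^2)$ algorithm which, given $\lambda$, either rules out a $\lambda$-Lipschitz selection or finds a $3\lambda$-Lipschitz one. His algorithm for the order of magnitude of the optimal $\lambda$ takes $O(N^3)$ operations [Sh1]. Fefferman also asked whether $O(N\log N)$ work and $O(N)$ storage suffice when $X\subset\mathbb R^n$ [Sh2, Remark 1.4].

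**Nonnegative interpolation.** Fefferman, Israel and Luli [FIL2] proved a finiteness principle and raised the algorithmic question. Efficient algorithms were known for $m\le2$, through work of Jiang and Luli [JL] and Fefferman, Jiang and Luli [FJL].

### New results

In Theorems 1 and 2, each $K(x)$ is a nonempty polyhedron, possibly unbounded, given by at most $L$ linear inequalities. As in [FK], to *compute* a function on $\mathbb R^n$ means to build a structure that returns its derivatives through order $m$ at any query point in $O(\log N)$ operations.

**Theorem 1.** Let $X\subset\mathbb R^n$. With $O(N\log N)$ work and $O(N)$ storage one can compute a selection $F\in C^m(\mathbb R^n,\mathbb R^D)$ whose norm is at most $C(m,n,D)$ times the infimum over all selections.

**Theorem 2.** Let $(X,\rho)$ be a metric space.

(a) With $O(N^2)$ work, and $O(N)$ storage besides the distances, one can compute a selection whose Lipschitz constant is at most $C(D)$ times the minimum.

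(b) If $X\subset\mathbb R^n$, then $O(N\log N)$ work and $O(N)$ storage suffice, with factor $C(n,D)$.

(c) For general metrics, every deterministic algorithm with a bounded approximation factor must read $\Omega(N^2)$ distances, even when $D=1$.

**Theorem 3.** Let $m\ge3$, $X\subset\mathbb R^n$ and $\varphi:X\to[0,\infty)$. With $O(N\log N)$ work and $O(N)$ storage one can compute $F\in C^m(\mathbb R^n)$ with $F=\varphi$ on $X$ and $F\ge0$ on $\mathbb R^n$, whose norm is at most $C(m,n)$ times the infimum over all such functions.

Each algorithm also returns the order of magnitude of the infimum.

We use the machine of [FK, FP], which computes with exact real numbers. For Theorem 3 only, it must also extract real roots of polynomials of bounded degree at unit cost. Constants $c,C$ depend only on $m,n,D$. Constants in $O(\cdot)$ may also depend on $L$. No bound depends on the spacing of the points or on the conditioning of the constraints. The constants are large, and we make no claim about finite precision.

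### Method

For every $x$, we compute up to a constant factor the convex set of values (or jets) that good selections take at $x$. There are two main steps.

1. *Contraction* (§4). An estimate of these sets that is correct up to a factor $t$ can be quickly improved to one that is correct up to $C+t/2$. Hence a recursion may lose a constant factor at every level.
2. *Sampling* (§5). Up to a constant factor, a problem on $N$ points reduces to $q$ problems on at most $N/(2q)$ points, where $q$ is a constant.

In §6 we turn these estimates into exact selections.

The refinement procedure of §4 is modelled on [FK, FP]. The sampling step uses Clarkson's reweighting [Cl], nets computed on groups of constant size as in Chan [Ch], and landmarks in the manner of Thorup and Zwick [TZ].

## 2. Tools

We use the sup norm on $\mathbb R^D$. Besides Helly's theorem and Whitney's extension theorem [St], we quote the following results.

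**(T1)** [FIL1] There is $k^\#=k^\#(m,n,D)$ with the following property. Let a closed convex subset of $\mathbb R^D$ be given at each point of $\mathbb R^n$. If any $k^\#$ of these constraints can be met by a function of $C^{m-1,1}$ norm at most $M$, then all can be met by one of norm at most $CM$.

**(T2)** [FS] The same holds for Lipschitz selections of nonempty compact convex sets over any metric space, with $k^\#=2^D$ and $C=C(D)$.

**(T3)** [FP] Let $M>0$, $\tau\in(0,1/2)$, and bounded polytopes $K'(x)$ with boundedly many constraints be given at $N$ points of $\mathbb R^n$. With $C(\tau)N\log N$ work and $C(\tau)N$ storage, one can either certify that no selection has $C^m$ norm at most $M$, or find values in $K'(x)+\tau(K'(x)-K'(x))$ that have an interpolant of norm at most $CM$.

**(T4)** [FK] Theorem 1 holds when the targets are single points.

**(T5)** [Me] Linear programming in fixed dimension takes linear work.

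**(T6)** [CK], see also [NS]. For $N$ points in $\mathbb R^n$, the following can be found with $O(N\log N)$ work and $O(N)$ storage:

- the $b$ nearest neighbours of each point, for fixed $b$;
- a graph with $O(N)$ edges whose path metric $\tilde\rho$ satisfies $|x-y|\le\tilde\rho(x,y)\le2|x-y|$;
- an ordering of the points and $O(N)$ pairs $(I,J)$ of intervals in that ordering, such that each pair $(y,x)$ of distinct points lies in some $I\times J$ with $\operatorname{diam}(I\cup J)\le C|x-y|$.

Write $\Delta Q=Q-Q$. A point $u$ is **$\theta$-deep** in $Q$ if $u+\theta\Delta Q\subset Q$. In that case every affine function $\ell$ satisfies
$$\ell(u)\ge\min_Q\ell+\theta\big(\max_Q\ell-\min_Q\ell\big).\tag{1}$$
A *box* is a rectangular parallelepiped of any orientation, possibly degenerate. Parts (a) and (b) of the next lemma are essentially in [FP].

**Lemma 1.** There is $c_0=c_0(d)\in(0,1)$ such that, for every nonempty compact convex $Q\subset\mathbb R^d$ and $\tau,\theta\in(0,1]$, there exist:

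(a) a $c_0$-deep point of $Q$, and a box $\operatorname{box}Q\supset Q$ with $c_0\Delta(\operatorname{box}Q)\subset\Delta Q$;

(b) a polytope $\operatorname{out}_\tau Q$ with $Q\subset\operatorname{out}_\tau Q\subset Q+\tau\Delta Q$;

(c) a polytope $\operatorname{in}_\theta Q$ that contains all $\theta$-deep points of $Q$ and consists of $(c_0\theta/4)$-deep points of $Q$.

Their numbers of constraints and vertices are bounded in terms of $d,\tau,\theta$. If $Q$ is given by $p$ linear inequalities, they can be computed with $O(p)$ work, for fixed $d,\tau,\theta$.

*Proof.* (a) For $j=1,\dots,d$, use linear programming to choose $v_j=p_j^+-p_j^-$, with $p_j^\pm\in Q$, orthogonal to the earlier $v_i$ and of largest sup norm. Let $o$ be the mean of the $2d$ points $p_j^\pm$, and let $\Pi=\sum_j[-1,1]v_j$. Then $o+\Pi/(2d)\subset Q$.

Any $v\in\Delta Q$ is a combination $\sum a_jv_j$ of the nonzero $v_j$. The vector $v-\sum_{i<j}a_iv_i$ lies in $(1+\sum_{i<j}|a_i|)\Delta Q$ and is orthogonal to $v_1,\dots,v_{j-1}$. Hence $|a_j|\le\sqrt d\,(1+\sum_{i<j}|a_i|)$, and so $\Delta Q\subset C\Pi$. Take the point $o$ and the box $o+C\Pi$.

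(b) In the coordinates given by the nonzero $v_j$, the set $Q$ lies between two concentric cubes of comparable size. Within its affine hull, intersect its supporting half-spaces over a fixed, sufficiently fine net of directions.

(c) For $\tau=c_0\theta/2$ we have $\operatorname{out}_\tau Q-o\subset(1+\theta/2)(Q-o)$. Put $\operatorname{in}_\theta Q=o+(\operatorname{out}_\tau Q-o)/(1+\theta)$. This set lies in $(1-\theta/4)Q+(\theta/4)o$, so its points are $(c_0\theta/4)$-deep. If $u$ is $\theta$-deep, then $u+\theta(u-o)\in Q$, so $u\in\operatorname{in}_\theta Q$. ∎

In the proof of Theorem 3, some sets are semialgebraic of bounded complexity rather than polyhedral. Every operation we perform on them, including those of Lemma 1, involves boundedly many real numbers. It therefore takes $O(1)$ work, by quantifier elimination and root extraction [BPR].

## 3. A common framework

We have a vector space $V$ of dimension $d$, symmetric polytopes $B(x,y)=B(y,x)\subset V$, and compact convex sets $\Gamma_x(M)\subset V$ for $M\ge0$. There are three settings.

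**(Lip)** $V=\mathbb R^D$, $B(x,y)=\rho(x,y)[-1,1]^D$ and $\Gamma_x(M)=K(x)$. We assume that the $K(x)$ are bounded until the end of §6.2.

**(Sel)** $V$ is the space of $\mathbb R^D$-valued polynomials of degree less than $m$, and $\rho(x,y)=|x-y|$. With $\alpha$ ranging over $|\alpha|<m$,
$$B(x,y)=\{P:|\partial^\alpha P(x)|,\,|\partial^\alpha P(y)|\le|x-y|^{m-|\alpha|}\},$$
$$\Gamma_x(M)=\{P:P(x)\in K(x),\ |\partial^\alpha P(x)|\le M\}.$$

**(Pos)** This is (Sel) with $D=1$ and $K(x)=\{\varphi(x)\}$, except that members of $\Gamma_x(M)$ must also satisfy $P(y)\ge-M|y-x|^m$ for $|y-x|\le1$.

In each setting $\Gamma_x(M)$ increases with $M$, and $\{(P,M):P\in\Gamma_x(M)\}$ is closed, convex and of bounded complexity. Also $B(x,x)=\{0\}$, and
$$B(z,z')\subset C(a)B(x,y)\quad\text{whenever }\rho(z,x),\,\rho(z',x)\le a\rho(x,y).\tag{2}$$

For $Y\subset X$, define the convex set of *fields*
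$$Z(Y,M)=\{(f_x)_{x\in Y}:\ f_x\in\Gamma_x(M),\ f_x-f_y\in MB(x,y)\text{ for all }x,y\in Y\}.$$
Put
$$\mu(Y)=\min\{M:Z(Y,M)\ne\emptyset\},$$
$$G_x(Y,M)=\{f_x:f\in Z(Y,M)\},\qquad\sigma_x(Y,M)=\Delta G_x(Y,M).$$

The number $\mu(X)$ is comparable to the infimum in the corresponding theorem. This is immediate for (Lip). For (Sel) it follows from the theorems of Taylor and Whitney.

For (Pos), Taylor's theorem gives one direction. For the other, let $f\in Z(Y,M)$ and set
$$F=\sum_\nu\vartheta_\nu\cdot\big(f_{x_\nu}+M\psi(\cdot-x_\nu)\big)\ \text{ off }Y,\qquad F=\varphi\ \text{ on }Y.\tag{3}$$
Here $(\vartheta_\nu)$ is a Whitney partition of unity for $\mathbb R^n\setminus Y$, and $x_\nu\in Y$ is an approximately nearest point to the $\nu$-th cube. We keep only cubes of side at most $c$, so that $\vartheta_\nu$ is supported within distance 1 of $x_\nu$. We use two choices of $\psi$.

- For $\psi(h)=|h|^m$, Whitney's estimates show that $F$ is a nonnegative function with jets $f_x$ and $C^{m-1,1}$ norm at most $CM$.
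- Let $\psi(h)=|h|^2(|h|^2+\delta^2)^{(m-2)/2}$, where $0<\delta\le1$ is at most the minimal distance in $Y$. Then $F$ is a nonnegative $C^m$ interpolant of norm at most $CM$. Indeed, $F=f_x+M\psi(\cdot-x)$ within distance $c\delta$ of $x$. Elsewhere Whitney's estimates are unchanged, because $|\partial^\alpha\psi(h)|\le C(|h|+\delta)^{m-|\alpha|}$.

With an approximate nearest neighbour structure [AM], formula (3) can be evaluated in $O(\log N)$ operations. In view of this and (T4), the algorithmic claims reduce to one task:

> Find $M\le C\mu(X)$ and a field in $Z(X,M)$.

Let $W(N)=N^2$ for general metrics and $W(N)=N\log(2N)$ for subsets of $\mathbb R^n$. A procedure on $Y$ is **fast** if it uses $O(W(|Y|))$ work and $O(|Y|)$ storage.

**Lemma 2.** Let $M\ge2\mu(Y)$.

(a) $G_x(Y,M)\subset G_y(Y,M)+MB(x,y)$. Hence $\sigma_x(Y,M)\subset\sigma_y(Y,M)+2MB(x,y)$.

(b) $\sigma_x(Y,aM)\subset2a\,\sigma_x(Y,M)$ for $a\ge1$.

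(c) Given $p$ points of $Y$, there is $h\in Z(Y,M)$ such that $h_x$ is $(c_0/p)$-deep in $G_x(Y,M)$ at each of them.

*Proof.* Part (a) is immediate. For (b), fix $f\in Z(Y,M/2)$. If $g\in Z(Y,aM)$, then $(1-\frac1{2a})f+\frac1{2a}g\in Z(Y,M)$. For (c), average $p$ fields, each $c_0$-deep at one of the points. ∎

**Lemma 3.** There are constants $k,\gamma$ such that the following holds, where a set is called **small** if it has at most $k$ points. Let $x\in Y\subset X$.

(a) If $P\in G_x(S,M)$ for all small $S$ with $x\in S\subset Y$, then $P\in G_x(Y,\gamma M)$.

(b) $\mu(Y)\le\gamma\mu(S)$ for some small $S\subset Y$.

(c) If $M\ge2\mu(Y)$, there is a small $S_x$ with $x\in S_x\subset Y$ and
$$\sigma_x(S_x,aM)\subset a\gamma\,\sigma_x(Y,M)\quad\text{for all }a\ge1.$$

*Proof.* We first prove (a) with $k_0=k^\#+1$ and some constant $\gamma_0$. In (Lip), replace $K(x)$ by $\{P\}$ and use (T2). In the other settings, apply (T1) to the sets
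$$\{u\in K(y):|u-P(y)|\le CM|y-x|^m\},\qquad y\in\mathbb R^n.$$
For $y\notin Y$ we take $K(y)=\mathbb R^D$ in (Sel) and $K(y)=[0,\infty)$ in (Pos). Given $k^\#$ points, let $S$ consist of $x$ and those of them that lie in $Y$. Extend a field in $Z(S,M)$ with $f_x=P$, by Whitney's theorem or by (3). This verifies the hypothesis of (T1). The resulting function has jet $P$ at $x$, and its jets on $Y$ lie in $Z(Y,\gamma_0M)$.

Let $Q$ be the intersection of the sets $G_x(S,M)$ with $x\in S\subset Y$ and $|S|\le k_0$. Thus $Q\subset G_x(Y,\gamma_0M)$.

If $M\ge\mu(S)$ whenever $|S|\le(d+1)k_0$, then $Q\neq\emptyset$ by Helly's theorem. This proves (b).

For (c), write $\operatorname{box}Q$ as an intersection of $2d$ half-spaces. Apply Helly's theorem to the complement of one half-space together with the sets defining $Q$. It shows that the half-space contains the intersection of at most $d$ of those sets. Let $S_x$ be the union of all the corresponding sets $S$. Then $G_x(S_x,M)\subset\operatorname{box}Q$, so $c_0\sigma_x(S_x,M)\subset\sigma_x(Y,\gamma_0M)$. Now apply Lemma 2(b) to $S_x$ and to $Y$.

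All three parts hold with $k=2d^2k_0$ and $\gamma$ large. ∎

## 4. Contraction

Let $M\ge2\mu(Y)$ and $t\ge1$. A **$t$-enclosure** of $(Y,M)$ is a family of boxes $U_x$, $x\in Y$, with
$$G_x(Y,M)\subset U_x,\qquad\Delta U_x\subset t\,\sigma_x(Y,M).$$

**Lemma 4 (refinement).** Fix $\tau\in(0,1]$. Suppose we are given $M\ge0$ and polytopes $Q_x$, $x\in Y$, of bounded complexity. A fast procedure computes polytopes $Q'_x$ of bounded complexity, possibly empty, such that:

(a) if $f_x\in Q_x$ and $f_x-f_y\in MB(x,y)$ for all $x,y$, then $f_x\in Q'_x$ for all $x$;

(b) $Q'_x\subset Q_y+\tau\Delta Q_y+C_1MB(x,y)$ for all $x,y$, including $y=x$.

The constant $C_1$ does not depend on $\tau$.

*Proof.* For a general metric, take $Q'_x=\operatorname{out}_\tau\bigcap_y(Q_y+MB(x,y))$, where $\operatorname{out}_\tau\emptyset=\emptyset$.

In $\mathbb R^n$, use the ordering and the pairs in (T6). Call the dyadic intervals of the ordering *blocks*. Each interval decomposes into blocks, at most two of each length. Form a directed graph with five layers: points, blocks, pairs, blocks, points. Its edges go

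- from a point to each block containing it;
- from a block to each pair $(I,J)$ for which it occurs in the decomposition of $I$;
- from $(I,J)$ to each block in the decomposition of $J$;
- from a block to each of its points.

Add an edge from each point in the first layer to its copy in the last. Discard nodes that cannot be reached from the first layer.

Locate each node $v$ at a point $z_v$ belonging to it (belonging to $I$, for a pair). Starting from the $Q_x$ in the first layer, put
$$Q_v=\operatorname{out}_{\tau/40}\bigcap_{u\to v}\big(Q_u+MB(z_u,z_v)\big).$$
The last layer gives the $Q'_x$.

For (a), induction gives $f_{z_v}\in Q_v$. For (b), every edge satisfies
$$Q_v\subset Q_u+(\tau/40)\Delta Q_u+3MB(z_u,z_v).$$
There is a path of at most four edges from $y$ to $x$ whose locations are all within $C\rho(x,y)$ of $x$. Iterate along it and use (2).

The graph has $O(N)$ nodes and $O(N\log N)$ edges, so Lemma 1 gives the work bound. The edges need not be stored. Those entering the fourth layer are generated one block length at a time, and the others one receiving node at a time. ∎

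For the rest of this section, write $G_x=G_x(Y,M)$ and $\sigma_x=\sigma_x(Y,M)$.

**Lemma 5.** Fix $0<\tau\le1/(4k+4)$. From a $t$-enclosure of $(Y,M)$, a fast procedure computes polytopes $Q_x\supset G_x$ of bounded complexity with the following property. For every small $S$ with $x\in S\subset Y$, there is $h_x\in G_x$ such that
$$\frac{s\,h_x+Q_x}{1+s}\subset G_x(S,C_2M),\qquad\text{where }s=C_3\tau t.\tag{4}$$
The constants $C_2,C_3$ do not depend on $\tau$ or $t$.

*Proof.* Start with $Q^0_x=\operatorname{out}_\tau(\Gamma_x(M)\cap U_x)$. Apply Lemma 4 $k$ times to get $Q_x^1,\dots,Q_x^k$, and put $Q_x=Q_x^k$. All these sets contain $G_x$.

Use Lemma 4(b) with $y=x$. Since $(1+2\tau)^{k+1}\le2$, for $j\le k$ we get
$$\Delta Q_x^j\subset2t\sigma_x,\qquad Q_x^j\subset\Gamma_x(M)+2(j+1)\tau t\sigma_x.$$
Put $\lambda=2(k+1)\tau t$. Lemmas 4(b) and 2(a) give, for $0\le i<k$,
$$Q_z^{k-i}+2i\tau t\sigma_z\subset Q_y^{k-i-1}+2(i+1)\tau t\sigma_y+(C_1+2\lambda)MB(y,z).\tag{5}$$

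Let $P\in Q_x$. Root a minimum spanning tree of $S$ at $x$, and put $g_x=P$. Going down the tree, use (5) to choose $g_y\in Q_y^{k-i}+2i\tau t\sigma_y$ at each vertex $y$ of depth $i$, so that $g_y-g_z\in(C_1+2\lambda)MB(y,z)$ on each edge.

Every edge on the tree path between two points $y,z\in S$ has length at most $\rho(y,z)$. So (2) gives, for all $y,z\in S$,
$$g_y\in\Gamma_y(M)+\lambda\sigma_y,\qquad g_y-g_z\in C(1+\lambda)MB(y,z).$$

Let $\kappa=c_0/k$ and $s=\lambda/\kappa$. By Lemma 2(c), choose $h\in Z(Y,M)$ that is $\kappa$-deep at all points of $S$. This choice does not depend on $P$. Put $f=(sh+g)/(1+s)$ on $S$.

Write $g_y=p_y+\lambda e_y$ with $p_y\in\Gamma_y(M)$ and $e_y\in\sigma_y$. Then
$$f_y=\frac{s(h_y+\kappa e_y)+p_y}{1+s}\in\Gamma_y(M).$$
Since $s\ge\lambda$, we also have $f_y-f_z\in(1+C)MB(y,z)$. Hence $f\in Z(S,C_2M)$, which proves (4). ∎

**Proposition 6.** There is a constant $A\ge1/c_0$ such that, for every fixed $t$, a fast procedure turns a $t$-enclosure into an $A$-enclosure.

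*Proof.* Apply (4) to the set $S_x$ of Lemma 3(c). It gives $\Delta Q_x\subset(1+s)C_2\gamma\sigma_x$. So the boxes $\operatorname{box}Q_x$ form a $C_4(1+\tau t)$-enclosure, with $C_4\ge1/c_0$ independent of $\tau$ and $t$.

Fix an admissible $\tau\le1/(2C_4)$. One pass then replaces $t$ by $C_4+t/2$. After $\lceil\log_2t\rceil$ passes we have an $A$-enclosure with $A=2C_4+1$. ∎

## 5. Sampling

Let $b$ be a large constant, to be fixed below, and let $Y\subset X$ have $N>b$ points.

### 5.1 Anchors and clusters

Let $\mathcal N(x)$ consist of the $b$ points of $Y$ nearest to $x$, including $x$, with ties broken arbitrarily. Let $r(x)$ be the largest distance from $x$ to one of them. The function $r$ is 1-Lipschitz.

Scan $Y$ in order of increasing $r$. Put $x$ into a set $T$ if $\mathcal N(x)$ is disjoint from $\mathcal N(z)$ for every $z$ already in $T$. Then $|T|\le N/b$. Each $x$ has an *anchor* $\pi(x)\in T$ with $\rho(x,\pi(x))\le2r(x)$. For $x\in T$ we take $\pi(x)=x$.

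Join distinct $x,y\in Y$ if $\rho(x,y)<\min(r(x),r(y))$. This graph has degree less than $b$. A **cluster** $\omega$ is a small connected set with a distinguished root. At most $(kb)^k$ clusters have a given root. Let $\pi_\omega$ be the anchor of the root, and put
$$\hat\omega=\omega\cup\{\pi_\omega\},\qquad H_\omega(M)=G_{\pi_\omega}(\hat\omega,M).$$

**Lemma 7 (gluing).** Let $S\subset Y$ be small. Split it into the components $\omega$ of the induced graph, rooted arbitrarily. Suppose that $f\in Z(T,M)$, and that each component has a field $g^\omega\in Z(\hat\omega,M)$ agreeing with $f$ at $\pi_\omega$. Then the field defined by $g_y=g_y^\omega$ for $y\in\omega$ belongs to $Z(S,CM)$. The constant $C$ does not depend on $b$.

*Proof.* We need only check pairs $y\in\omega$, $z\in\omega'$ in different components. They are not adjacent and $r$ is 1-Lipschitz, so $r(y),r(z)\le2\rho(y,z)$.

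Along an edge, $r$ changes by a factor at most 2. Hence $\rho(y,\pi_\omega)\le2^{k+1}r(y)$, and likewise for $z$. Now apply (2) to the three terms of
$$g_y-g_z=(g_y-f_{\pi_\omega})+(f_{\pi_\omega}-f_{\pi_{\omega'}})+(f_{\pi_{\omega'}}-g_z).\qquad∎$$

### 5.2 The reduction

**Proposition 8.** There are constants $b,q$ and a fast procedure with $q$ rounds, as follows. In round $j$ it produces a set $R_j$ with $T\subset R_j\subset Y$ and $|R_j|\le N/(2q)$. It is then supplied with any $M_j\ge2\mu(R_j)$ and any $A$-enclosure $U^j$ of $(R_j,M_j)$. At the end, every small $S\subset Y$ satisfies:

(a) $\mu(S)\le CM_j$ for some $j$;

(b) for each $x\in S\cap T$ there is $j$ with $\sigma_x(R_j,M_j)\subset2\sigma_x(S,CM_j)$.

*Proof.* Let $\theta=c_0/(2kA)$. Let $v$ bound the number of vertices of $\operatorname{in}_\theta Q$ in Lemma 1, and let $\eta=1/(4kv)$. These constants do not depend on $b$.

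Split the fibres of $\pi$ into *groups* of at most $b$ points, with at most $2N/b$ groups in all. Assign each cluster to the group of its root. A group then has a single anchor and at most $n_b=b(kb)^k$ clusters. Give every cluster weight 1. Round $j$ has two steps.

*Step 1: choose a sample.* In a given group, each pair $(P,M)$ determines the set of clusters $\{\omega:P\notin H_\omega(M)\}$. Choose a family $\mathcal R$ of clusters of the group that meets every such set carrying more than a fraction $\eta$ of the group's weight.

Each condition $P\in H_\omega(M)$ has complexity bounded independently of $b$. By the standard bound on sign patterns in $d+1$ variables [BPR], only $b^{O(1)}$ different sets occur. A random sample of $O(\log b)$ clusters, drawn according to the weights, therefore works with positive probability. The implied constants here do not depend on $b$. We find a family $\mathcal R$ of this size by exhaustive search.

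Let $R_j$ be the union of $T$ and the chosen clusters of all groups.

*Step 2: reweight.* After receiving $M_j$ and $U^j$, form for each group, with anchor $z$, the set
$$Q=U_z^j\cap\bigcap_{\omega\in\mathcal R}H_\omega(M_j).$$
It satisfies
$$G_z(R_j,M_j)\subset Q,\qquad\Delta Q\subset A\sigma_z(R_j,M_j).\tag{6}$$
A cluster $\omega$ of the group *fails* if $\operatorname{in}_\theta Q\not\subset H_\omega(M_j)$. Double the weight of every cluster that fails.

*Counting failures.* Each vertex of $\operatorname{in}_\theta Q$ lies in $H_\omega(M_j)$ for all $\omega\in\mathcal R$. So the clusters that exclude this vertex carry at most a fraction $\eta$ of the weight. By convexity, the failing clusters carry at most a fraction $v\eta=1/(4k)$. If a cluster fails $\beta$ times in $q$ rounds, then
$$2^\beta\le n_b\Big(1+\frac1{4k}\Big)^q\le n_b\,2^{q/(2k)}.$$
Take $q=\lfloor2k\log_2n_b\rfloor+1$. Then $\beta<q/k$. Consequently, for any $k$ clusters there is a round in which none of them fails.

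We have $q=O(\log b)$ and $|R_j|=O(N(\log b)/b)$. Fix $b$ so large that $|R_j|\le N/(2q)$. Once the neighbours are known, each group costs $O(1)$ work, so the procedure is fast.

*Proof of (a) and (b).* Split $S$ into rooted components. For (b), root the component of $x$ at $x$, so that its anchor is $x$. Choose a round $j$ in which no component fails.

By Lemma 2(c), take $h\in Z(R_j,M_j)$ that is $(c_0/k)$-deep at the anchors of all the components. Let $f\in Z(R_j,M_j)$ be arbitrary. For each component $\omega$, (6) shows that the value of $(f+h)/2$ at $\pi_\omega$ is $\theta$-deep in the set $Q$ of its group. That value therefore lies in $\operatorname{in}_\theta Q\subset H_\omega(M_j)$.

Lemma 7, applied to $(f+h)/2$, now gives $g\in Z(S,CM_j)$. This proves (a). In case (b) we have $g_x=(f_x+h_x)/2$. Since $f$ was arbitrary and $h$ is fixed, (b) follows. ∎

### 5.3 Computing enclosures

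**Proposition 9.** Given $Y$ and $M\ge2\mu(Y)$, a fast procedure computes an $A$-enclosure of $(Y,M)$.

*Proof.* Write $G_x=G_x(Y,M)$ and $\sigma_x=\sigma_x(Y,M)$. If $|Y|\le b$, compute $\operatorname{box}G_x$ directly. Otherwise run Proposition 8 with $M_j=M$, computing each $U^j$ recursively.

*Anchors.* For $z\in T$, put $\tilde U_z=\bigcap_jU_z^j$. This set contains $G_z$. Apply Proposition 8(b) to the set $S_z$ of Lemma 3(c). For some $j$,
$$\Delta\tilde U_z\subset A\sigma_z(R_j,M)\subset2A\sigma_z(S_z,CM)\subset A'\sigma_z,$$
where $A'\ge1$ is a constant.

*All points.* For $x\in Y$ with anchor $z$, put
$$Q_x=\bigcap_{\omega\text{ rooted at }x}\{g_x:g\in Z(\hat\omega,M),\ g_z\in\tilde U_z\}.$$
This set has bounded complexity and contains $G_x$. We claim that $\Delta Q_x\subset C\sigma_x$.

Let $\omega$ be the component of $x$ in $S_x$, rooted at $x$. Fix $h\in Z(Y,M)$ that is $c_0$-deep at $z$, and let $\epsilon=c_0/A'$. Given $P\in Q_x$, take $g\in Z(\hat\omega,M)$ with $g_x=P$ and $g_z\in\tilde U_z$. The field $g'=(1-\epsilon)h+\epsilon g$ lies in $Z(\hat\omega,M)$, and
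$$g'_z\in h_z+c_0\sigma_z\subset G_z.$$
So $g'_z=f_z$ for some $f\in Z(Y,M)$. Apply Lemma 7, using $g'$ for $\omega$ and restrictions of $f$ for the other components. We get $(1-\epsilon)h_x+\epsilon P\in G_x(S_x,CM)$. The claim follows from Lemma 3(c).

The boxes $\operatorname{box}Q_x$ thus form a $C$-enclosure, which Proposition 6 turns into an $A$-enclosure. The work satisfies
$$\mathcal T(N)\le q\,\mathcal T(N/(2q))+O(W(N)),\tag{7}$$
so $\mathcal T(N)=O(W(N))$. The recursive calls run one at a time on sets of geometrically decreasing size, so the storage is $O(N)$. ∎

### 5.4 Finding the optimal norm

We prove the following statement in §6.

**Proposition 10 (rounding).** Given $Y$ and $M\ge2\mu(Y)$, a fast procedure finds a field in $Z(Y,C_5M)$.

**Proposition 11.** In any setting where Proposition 10 holds, a fast procedure finds $M\le C\mu(Y)$ and a field in $Z(Y,M)$.

*Proof.* For arbitrary $M\ge0$, define a *trial* as follows. Run the rounding procedure, and reject if it attempts an undefined operation or exceeds its work or storage bound. If it returns $f$, check that $f_x\in\Gamma_x(C_5M)$ for all $x$. Then apply Lemma 4 to the singletons $\{f_x\}$, with $C_5M$ in place of $M$. Accept if the check succeeds and all the resulting sets are nonempty.

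A trial is fast, and it accepts whenever $M\ge2\mu(Y)$. By Lemma 4(b), an accepted field lies in $Z(Y,\Lambda M)$ for a constant $\Lambda\ge1$.

We now prove the proposition by recursion, with $C=4\Lambda$. Sets of at most $b$ points are solved directly. Otherwise run Proposition 8. Let $M_j$ be twice the number returned recursively for $R_j$, and obtain $U^j$ from Proposition 9. By Proposition 8(a) and Lemma 3(b), the number $\bar M=\max_jM_j$ satisfies
$$\bar M/(8\Lambda)\le\mu(Y)\le C'\bar M.$$
Make trials at $2^i\bar M/(8\Lambda)$, for $i=0,1,\dots$, until one accepts. This takes $O(1)$ trials, and the accepted value is at most $4\mu(Y)$. Return $\Lambda$ times that value, with the accepted field. The work again satisfies (7). ∎

## 6. Rounding

If $M=0$, the fields in $Z(Y,M)$ are constant. We find one by linear programming in (Lip), and take zero in the other settings. So assume $M>0$, and compute an $A$-enclosure $U$ of $(Y,M)$ by Proposition 9.

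### 6.1 Smooth selection: proof of Theorem 1

Put $\theta=c_0/(k^\#A)$ and
$$Q_x=K(x)\cap\{P(x):P\in U_x\},\qquad K'(x)=\operatorname{in}_\theta Q_x.$$
Evaluation at $x$ maps $G_x(Y,M)$ into $Q_x$. It maps $A\sigma_x(Y,M)$ onto a set containing $\Delta Q_x$.

Hence, for any $k^\#$ points, the field $h$ of Lemma 2(c) has $h_x(x)$ $\theta$-deep in $Q_x$ at each of them. In particular $h_x(x)\in K'(x)$ there. By Whitney's theorem and (T1), the targets $K'(x)$ have a $C^m$ selection of norm at most $CM$.

Run (T3) on these targets, with norm bound $CM$ and $\tau=c_0\theta/4$. It must succeed. By Lemma 1(c), the values it returns lie in
$$K'(x)+\tau\Delta K'(x)\subset Q_x\subset K(x).$$
Interpolate them by (T4) and take the jets on $Y$. This proves Proposition 10 for (Sel), and Theorem 1 follows from Proposition 11. ∎

### 6.2 Lipschitz selection: proof of Theorem 2

We first treat bounded targets, by induction on $D$ and for all $L$ at once. The case $D=0$ is trivial.

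**Deep points.** Apply Lemma 5 with $t=A$ and $\tau$ so small that $s\le c_0/2$. Let $o_x$ be a $c_0$-deep point of $Q_x$, and let $u\in o_x+(c_0/2)\Delta Q_x$. For every small $S\ni x$, with $h_x$ as in (4), the point $u+s(u-h_x)$ lies in $Q_x$. So $u\in G_x(S,C_2M)$ by (4). Lemma 3(a) gives
$$u\in G'_x:=G_x(Y,M'),\qquad M'=\gamma C_2M.$$
By Lemma 2(b), $\Delta G'_x\subset C\Delta Q_x$. Thus $o_x$ is $\theta$-deep in $G'_x$ for a constant $\theta\in(0,1/2]$. Compute also an $A$-enclosure $U'$ of $(Y,M')$.

**Lipschitz coordinates.** Let $[a_i(x),b_i(x)]$ be the projection of $G'_x$ onto the $i$-th axis. Put $w_i=b_i-a_i$ and $w=\max_iw_i$. By Lemma 2(a), $a_i$ and $b_i$ are $M'$-Lipschitz.

For a function $\phi$ on $Y$, define
$$\phi^\flat(x)=\min_y\big(\phi(y)+2M'\tilde\rho(x,y)\big).$$
Here $\tilde\rho=\rho$ for a general metric, and $\tilde\rho$ is the graph metric of (T6) in $\mathbb R^n$. Computing $\phi^\flat$ is fast, directly or by Dijkstra's algorithm. The function $\phi^\flat$ is $CM$-Lipschitz. It lies between $\phi$ and any $2M'$-Lipschitz minorant of $\phi$.

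Apply this operation to the $i$-th coordinate of $o_x$, and to the $i$-th coordinate width of $U'_x$. By (1), we obtain $CM$-Lipschitz functions $g_i$ and $\tilde w_i$ with
$$a_i+\theta w_i\le g_i\le b_i-\theta w_i,\qquad w_i\le\tilde w_i\le Aw_i.$$
Put $p_i=(2\tilde w_i-\max_l\tilde w_l)_+$ and $Y_i=\{x:p_i(x)>0\}$. Then $p=\sum_ip_i\ge w$, and $w_i>w/(2A)$ on $Y_i$.

**Slices.** For $x\in Y_i$, let $\Sigma_x=G'_x\cap\{u:u_i=g_i(x)\}$. We claim that these nonempty sets are $CM$-Lipschitz in the Hausdorff metric.

Given $u\in\Sigma_x$ and $y\in Y_i$, choose $u'\in G'_y$ within $M'\rho(x,y)$ of $u$. Then $|u'_i-g_i(y)|\le CM\rho(x,y)$. Move $u'$ towards a point of $G'_y$ with extreme $i$-th coordinate on the other side of $g_i(y)$. We reach $\Sigma_y$ after a fraction at most $CM\rho(x,y)/(\theta w_i(y))$ of the segment. The segment has length at most $w(y)<2Aw_i(y)$, which proves the claim.

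The Steiner point of a compact convex set belongs to the set and is $C(D)$-Lipschitz in the Hausdorff metric [PY]. So the slices have a $CM$-Lipschitz selection. The same is then true of the larger, explicitly known polytopes
$$K(x)\cap U'_x\cap\{u:u_i=g_i(x)\},\qquad x\in Y_i.$$
Delete the $i$-th coordinate and apply the theorem in dimension $D-1$. This computes a $CM$-Lipschitz selection $f^i$ of these polytopes on $Y_i$.

**Patching.** Where $w(x)>0$, put $\lambda_i=p_i/p$ and $f=\sum_i\lambda_if^i$. Where $w(x)=0$, let $f(x)$ be the only point of $U'_x$. In both cases $f(x)\in K(x)\cap U'_x$.

Write $\rho=\rho(x,y)$. Every point of $U'_x$ is within $C(w(x)+M\rho)$ of every point of $U'_y$. This gives $|f(x)-f(y)|\le CM\rho$ if $w(x)=0$, and by symmetry if $w(y)=0$. Otherwise
$$\sum_i|\lambda_i(x)-\lambda_i(y)|\le C\min\big(1,M\rho/w(x)\big).$$
In $f(x)-f(y)$, match the common weights $\min(\lambda_i(x),\lambda_i(y))$. They contribute at most $CM\rho$, because each $f^i$ is $CM$-Lipschitz. The remaining weights contribute at most
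$$C\min\big(1,M\rho/w(x)\big)\,(w(x)+M\rho)\le CM\rho.$$
This proves Proposition 10 for (Lip). Proposition 11 completes the induction.

**Unbounded targets.** Write all the constraints as $\xi_i\cdot u\ge\beta_i$, and let $\mathcal C=\{u:\xi_i\cdot u\ge0\text{ for all }i\}$. Lemma 1(a), applied to $\mathcal C\cap[-1,1]^D$, gives a point $v$ in the relative interior of $\mathcal C$. Discard the constraints with $\xi_i\cdot v>0$. They can be restored at the end by adding a large multiple of $v$ to the selection.

The remaining $\xi_i$ vanish on $\mathcal C$. Let $V_0$ be their span. Orthogonal projection onto $V_0$ preserves the remaining constraints, so at the cost of a factor $\sqrt D$ we may require all values to lie in $V_0$.

If $u\in V_0$ has $\xi_i\cdot u\ge0$ for all remaining $i$, then $v+\epsilon u\in\mathcal C$ for small $\epsilon>0$. This forces $u=0$. Hence, for every $R$, the set
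$$\{u\in V_0:\xi_i\cdot u\ge\beta_i-R\|\xi_i\|_1\text{ for all remaining }i\}$$
is bounded.

Choose any selection $f^0$ with values in $V_0$, and take
$$R\ge\operatorname{diam}f^0(X)\cdot\operatorname{diam}X\,/\min_{x\ne y}\rho(x,y).$$
The range of an optimal selection has diameter at most $R$, so it lies in the bounded set above. Intersecting every target with the box of that set reduces the problem to the bounded case. All these steps are fast, which proves (a) and (b).

**Lower bound.** Take points $x_1,\dots,x_p,y_1,\dots,y_p$, with $K(x_i)=[0,1]$ and $K(y_j)=\{j/p\}$. Answer 1 to every query for the distance between distinct points.

If the algorithm makes fewer than $p(p-1)$ queries, some $x_i$ has two unread distances to points $y_j$. For one of these, the output has $f(x_i)\ne j/p$. Change that distance to $\epsilon\in(0,1)$. We still have a metric, the optimum is still at most 1, and the output is unchanged. Its Lipschitz constant tends to infinity as $\epsilon\to0$. This proves (c). ∎

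### 6.3 Nonnegative interpolation: proof of Theorem 3

We replace nonnegativity by $O(N)$ interval constraints and apply Theorem 1. Dividing $\varphi$ by $M$, we may assume $M=1$.

Let $\delta$ be the smaller of $1/2$ and the minimal distance in $Y$. Put $\epsilon_x=\delta^{2m}$ if $\varphi(x)=0$. Otherwise put $\epsilon_x=c_1\varphi(x)$, where $c_1$ is a small constant.

Let $Q_x=\Gamma_x(1)\cap U_x$. On the shell $\Omega_x=\{y:\epsilon_x\le|y-x|\le1\}$, define
$$w_x(y)=\max_{P\in Q_x}P(y)+2|y-x|^m\ \ge\ |y-x|^m.$$
Then $\|P\|_x=\max_{\Omega_x}|P|/w_x$ is a norm on $V$.

**Auxiliary points.** To each $y\in\Omega_x$ associate the functional $P\mapsto P(y)/w_x(y)$ and the number $|y-x|^m/w_x(y)$. This pair lies in the product of the dual unit ball and $[0,1]$. For a small constant $\eta$, greedily choose $E_x\subset\Omega_x$ whose pairs form a maximal $\eta$-separated set in the product norm.

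By volume comparison, $|E_x|\le(1+2/\eta)^{d+1}$. The choice is a semialgebraic computation of bounded size, so it takes $O(1)$ work for each $x$.

**A selection problem.** Let $\theta=c_0/(k^\#A)$. For $x\in Y$ and $y\in E_x$, impose
$$F(x)=\varphi(x),\qquad\theta w_x(y)-C|y-x|^m\le F(y)\le w_x(y)+C|y-x|^m.\tag{8}$$
If several constraints fall on one point, keep the strongest lower bound and the strongest upper bound.

For $C$ large, the Whitney extension of any $h\in Z(Y,1)$ satisfies all the equalities and all the upper bounds in (8). Given $k^\#$ of the lower bounds, Lemma 2(c) provides $h$ such that $h_x$ is $\theta$-deep in $Q_x$ at the corresponding points $x$. By (1),
$$h_x(y)+2|y-x|^m\ge\theta w_x(y),$$
so the extension satisfies these lower bounds too.

By (T1), problem (8) has a solution of norm at most $C$. Theorem 1 computes one, $F$, with a norm bound that does not depend on $\eta$ or $c_1$.

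**The shell.** Let $P$ be the jet of $F$ at $x$. By Taylor's theorem there is $C'$, independent of $\eta$ and $c_1$, such that for $y\in E_x$,
$$|P(y)|\le C'w_x(y),\qquad P(y)+C'|y-x|^m\ge\theta w_x(y).$$
The maximality of $E_x$ first gives $\|P\|_x\le C'+\eta\|P\|_x$. So $\|P\|_x\le2C'$ if $\eta\le1/2$. It then gives, for all $y\in\Omega_x$,
$$P(y)+C'|y-x|^m\ge(\theta-3C'\eta)\,w_x(y)\ge0,\tag{9}$$
once $\eta$ is fixed small enough.

**The inner ball.** If $\varphi(x)>0$ and $c_1$ is small, then $P\ge0$ for $|y-x|\le\epsilon_x$. So $P\in\Gamma_x(C)$.

Suppose $\varphi(x)=0$, and put $\epsilon=\epsilon_x$. Write $P(x+h)=g\cdot h+P_2(h)+O(|h|^3)$, where $P_2$ is a quadratic form. Apply (9) at $x\pm h$ with $|h|=\epsilon$. Since $m\ge3$, we obtain $|g|\le C\epsilon$ and, by homogeneity, $P_2(h)\ge-C\epsilon|h|^2$ for all $h$. Hence
$$P(x+h)-g\cdot h\ge-C\sqrt\epsilon\,|h|^2-C|h|^m\qquad(|h|\le1).$$
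For $|h|\le\sqrt\epsilon$ this follows from the expansion, and for $|h|\ge\sqrt\epsilon$ it follows from (9).

Replace $P(x+h)$ by $P(x+h)-g\cdot h+C\sqrt\epsilon\,|h|^2$. The new polynomial lies in $\Gamma_x(C)$. Its Taylor coefficients at $x$ have changed by at most $C\delta^m$, so the change lies in $CB(x,y)$ for every $y\in Y\setminus\{x\}$.

The modified jets therefore form a field in $Z(Y,C)$. This proves Proposition 10 for (Pos). Proposition 11 and formula (3) give Theorem 3. ∎
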